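\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\C}[1]{\mathscr{#1}}
\newcommand{\Op}[1]{\mathrm{Op}(#1)}
\newcommand{\Alg}[2]{\mathrm{Alg}_{#2}(#1)}
\newcommand{\oper}{{\operatorname{oper}}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\into}{\rightarrowtail}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Change of base category for non-symmetric operads]
{Change of base category for non-symmetric operads: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

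\begin{abstract}
We give a short proof of Muro's theorem that a weak symmetric monoidal
Quillen equivalence lifts to non-symmetric operads. It consists of one cell
induction, carried out in the comma category of the right adjoint. The same
induction yields change of base category for algebras and relative left
properness for operads.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the main theorem of
\cite{M2}. All operads are non-symmetric.

A lax symmetric monoidal functor $G\colon\C W\to\C V$ takes operads to
operads. Its left adjoint $F$ is in general only colax monoidal, as in the
Dold--Kan equivalence, and does not act on operads. The induced functor $G$
still has a left adjoint $F^\oper$, but this one cannot be computed arity by
arity. Muro proved that it nevertheless has the expected homotopical
behaviour.

\begin{thm}[{\cite[Theorem 1.1]{M2}}]\label{main}
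Let $\C V$ and $\C W$ be closed symmetric monoidal model categories which
satisfy the monoid axiom, are cofibrantly generated by maps with presentable
sources, and have cofibrant tensor units. Any weak symmetric monoidal Quillen
equivalence $F\colon\C V\rightleftarrows\C W\colon G$ lifts to a Quillen
equivalence
$$\xymatrix{\Op{\C V}\ar@<.5ex>[r]^-{F^\oper}&\Op{\C W}.\ar@<.5ex>[l]^-{G}}$$
\end{thm}

The statement refers to the model structures of \cite[Theorem 1.1]{M1}. Their
weak equivalences and fibrations are defined aritywise, and their cofibrations
are generated by the free maps on cofibrations of sequences. Nothing else from
\cite{M1,M2} enters our proof.

The unit $\cO\to GF^\oper(\cO)$ has adjoints
$\chi_\cO(n)\colon F(\cO(n))\to F^\oper(\cO)(n)$ along $F\dashv G$. As in
\cite{M2}, and in Schwede and Shipley's earlier theorem on monoids \cite{SS},
the theorem quickly reduces to a statement about these maps.

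\begin{prop}\label{chi}
Let $F\dashv G$ be a weak symmetric monoidal Quillen adjunction between
categories as in Theorem \ref{main}. If $\cO$ is a cofibrant operad in $\C V$,
then $\cO(n)$ and $F^\oper(\cO)(n)$ are cofibrant and $\chi_\cO(n)$ is a weak
equivalence, $n\geq0$.
\end{prop}

Muro's argument has four steps. Push-outs along free maps are built from a
filtration \cite[\S5]{M1}. A first induction shows that cofibrant operads are
aritywise cofibrant. The effect of $F$ on iterated push-out products is
controlled with Reedy cofibrant cubes. A second induction compares a
filtration in $\C V$ with another one in $\C W$, which requires $\chi$ to be
compatible with the attaching maps of both. The extensions to coloured
symmetric operads by Pavlov and Scholbach \cite[Theorem 8.10]{PS} and Carmona
\cite[\S4]{Ca} also compare two cell attachments. White and Yau \cite{WY}
approach the theorem through a general lifting result for algebras over
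coloured operads.

We avoid the comparison. The unit $\cO\to GF^\oper(\cO)$ is a single operad in
the comma category $\C V\downarrow G$, and it is cellular if $\cO$ is.
Proposition \ref{chi} says that its components lie in a certain class of
\emph{good} objects, which is closed under tensor products and the usual
colimits. The last three steps thus become one induction, in which $\chi$ is
part of the objects and has no compatibility left to satisfy. We still need
the filtration, and we prove it in full. It is read off from a reflexive
coequalizer, so no operad structure has to be built on its colimit, and there
is only one identity to check.

The ingredients have precedents. The monoidal comma category is an instance of
Artin gluing. Bacard \cite[\S6]{Ba} endows it with monoidal model structures
in order to factor weak monoidal Quillen adjunctions; we need no model
structure on it. The filtration is Muro's, and its alternating trees also
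appear in \cite{BB}. Obtaining such filtrations from coequalizers is the
method used for algebras by Elmendorf and Mandell \cite{EM} and Harper
\cite[\S7]{Ha}. Our contribution is to run the induction in the comma
category, and the short proof that results.

\bigskip

Starting the induction at other operads gives two more theorems. The first one
contains both parts of \cite[Theorem 1.5]{M2}, compare also \cite{WY}. The
second one is \cite[Theorem 1.11]{M2}.

\begin{thm}\label{alg}
Under the hypotheses of Theorem \ref{main}, let $\cO$ and $\cP$ be aritywise
cofibrant operads in $\C V$ and $\C W$, and let $\cO\to G(\cP)$ be an operad
morphism whose adjoints $F(\cO(n))\to\cP(n)$ are weak equivalences. Then
$G\colon\Alg{\C W}{\cP}\to\Alg{\C V}{\cO}$ is the right adjoint of a Quillen
equivalence.
\end{thm}

\begin{thm}\label{lp}
Let $\C V$ be as in Theorem \ref{main}, except that its tensor unit need not
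be cofibrant. In $\Op{\C V}$, any push-out along a cofibration of a weak
equivalence between aritywise cofibrant operads is a weak equivalence.
\end{thm}

\bigskip

Section \ref{mmc} introduces good objects, Section \ref{operads} describes
push-outs of operads, and Section \ref{base} proves Theorem \ref{main}. The
rest is not needed for that proof. Section \ref{more} treats algebras and left
properness, and Appendix \ref{units} deals with non-cofibrant tensor units.
Our reference for model categories is \cite{Ho}.

\section{Monoidal model categories}\label{mmc}

In this section we fix terminology and establish the closure properties of
good objects. The categories $\C V$ and $\C W$ are as in Theorem \ref{main},
but tensor units $\unit$ are only assumed cofibrant where indicated.

We write $\odot$ for the push-out product. Recall that
$f_1\odot\cdots\odot f_t$ is the map to the final vertex of the cube
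$f_1\otimes\cdots\otimes f_t$ from the colimit of the remaining vertices. By
Ken Brown's lemma \cite[Lemma 1.1.12]{Ho}, weak equivalences between cofibrant
objects are preserved by left Quillen functors and by tensor products.

A \emph{gluing diagram} is either a discrete diagram, a span
$\bullet\leftarrow\bullet\into\bullet$ whose right leg is a cofibration, or a
continuous well-ordered sequence of cofibrations. The following fact is
standard, see \cite[Corollary 5.1.6 and Lemma 5.2.6]{Ho}.

\begin{lem}\label{glue}
In a model category, gluing diagrams of cofibrant objects have cofibrant
colimits, and an objectwise weak equivalence between two such diagrams induces
a weak equivalence on colimits.
\end{lem}

\begin{defn}[\cite{SS}]\label{weak}
A Quillen pair $F\colon\C V\rightleftarrows\C W\colon G$ with $G$ lax
symmetric monoidal is a \emph{weak symmetric monoidal Quillen adjunction} if
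the induced colax structure on $F$ satisfies two conditions:
\begin{enumerate}
\item $F(X\otimes X')\to FX\otimes FX'$ is a weak equivalence for $X$ and $X'$
cofibrant.
\item $F\tilde\unit\to F\unit\to\unit$ is a weak equivalence for a cofibrant
resolution $\tilde\unit\to\unit$.
\end{enumerate}
\end{defn}

Fix such an adjunction and put $\C E=\C V\downarrow G$. An object
$Z=(X,Y,b)$ of $\C E$ is a morphism $b\colon X\to GY$ in $\C V$, or
equivalently its adjoint
$$a_Z\colon FX\longrightarrow Y.$$
Morphisms are compatible pairs of maps. Since $F$ preserves colimits, $\C E$
has all colimits, and they are computed in the two components. Since $G$ is
lax symmetric monoidal, $\C E$ is symmetric monoidal, with
$$Z\otimes Z'=\bigl(X\otimes X',\;Y\otimes Y',\;
X\otimes X'\to GY\otimes GY'\to G(Y\otimes Y')\bigr),$$
unit $(\unit,\unit,\unit\to G\unit)$, and componentwise constraints. This
tensor product preserves colimits in each variable. The projection
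$\C E\to\C V$ has a left adjoint $L$, given by $LX=(X,FX,X\to GFX)$, so
$a_{LX}$ is the identity.

\begin{defn}
A morphism of $\C E$ is a \emph{cofibration} if its two components are
cofibrations. An object $Z=(X,Y,b)$ is \emph{good} if $X$ and $Y$ are
cofibrant and $a_Z$ is a weak equivalence.
\end{defn}

Cofibrations in $\C E$ are closed under coproducts, push-outs, transfinite
compositions and push-out products, since all these are componentwise.

\begin{lem}\label{good}
Good objects have the following properties.
\begin{enumerate}
\item They are closed under retracts and binary tensor products, and tensoring
with a good object preserves cofibrations.
\item The colimit of a gluing diagram of good objects is good.
\item If $Z$ is good, $U\into V$ is a cofibration in $\C V$, and $LU\to Z$ is
any morphism, then $Z\cup_{LU}LV$ is good.
\item The tensor unit of $\C E$ is good if those of $\C V$ and $\C W$ are
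cofibrant.
\end{enumerate}
\end{lem}

\begin{proof}
The map $a_{Z\otimes Z'}$ is the composite
$$F(X\otimes X')\longrightarrow FX\otimes FX'
\xrightarrow{a_Z\otimes a_{Z'}}Y\otimes Y'.$$
If $Z$ and $Z'$ are good, the first arrow is a weak equivalence by Definition
\ref{weak} (1), and the second one is a tensor product of weak equivalences
between cofibrant objects. The rest of (1) follows from the retract and
push-out product axioms.

For (2), apply Lemma \ref{glue} to the maps $a_Z$, using that $F$ preserves
colimits and cofibrations. In (3), the morphism $LU\to Z=(X,Y,b)$ factors
through the counit $LX\to Z$, so
$$Z\cup_{LU}LV=Z\cup_{LX}L(X\cup_UV).$$
Now $L$ takes $X\into X\cup_UV$ to a cofibration between good objects, and (2)
applies. Finally, (4) follows from Definition \ref{weak} (2).
\end{proof}

\begin{cor}\label{goodmaps}
Cofibrations between good objects are closed under coproducts, tensoring with
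good objects, and push-out products.
\end{cor}

\begin{proof}
Use Lemma \ref{good} (1) and (2). Note that the source of the push-out product
of $U\into V$ and $U'\into V'$ is the colimit of the gluing diagram
$U\otimes V'\leftarrow U\otimes U'\into V\otimes U'$.
\end{proof}

\section{Operads}\label{operads}

This section contains no homotopy theory. We work in a cocomplete symmetric
monoidal category $\C C$ whose tensor product preserves colimits in each
variable, such as $\C E$.

An operad $\cO$ is a sequence $\{\cO(n)\}_{n\geq0}$ with a unit
$\unit\to\cO(1)$ and associative, unital compositions
$\circ_i\colon\cO(p)\otimes\cO(q)\to\cO(p+q-1)$, $1\leq i\leq p$. The initial
operad is $\unit$ in arity $1$ and $\varnothing$ elsewhere. Filtered colimits
and reflexive coequalizers of operads are computed aritywise, because
$\otimes$ preserves them in both variables at once.

Trees are finite, planar and rooted, have at least one vertex, and are taken
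up to isomorphism. The root and the leaves are edges with a single vertex. A
vertex $v$ has $|v|\geq0$ incoming edges. Label each vertex $v$ with
$\cO(|v|)$ and form the tensor product of the labels. Contracting an inner
edge then induces a map, given by some $\circ_i$, and the associativity axioms
say that such contractions commute with each other. Contracting all inner
edges is called \emph{composing along} the tree.

A tree is \emph{alternating} if its vertices are coloured black and white,
each inner edge joins vertices of different colours, and the root and the
leaves are attached to white vertices. Given an operad $\cO$ and a sequence
$X$, define
\begin{equation}\label{coprod}
\cO[X](n)=\coprod_T\;\bigotimes_{w\text{ white}}\cO(|w|)\otimes
\bigotimes_{v\text{ black}}X(|v|),
\end{equation}
where $T$ ranges over the alternating trees with $n$ leaves.

\begin{lem}\label{semifree}
The sequence $\cO[X]$ is an operad, and operad morphisms $\cO[X]\to\cQ$
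correspond to pairs formed by an operad morphism $\alpha\colon\cO\to\cQ$ and a
morphism of sequences $\beta\colon X\to\cQ$.
\end{lem}

\begin{proof}
Grafting an alternating tree on the $i^{\text{th}}$ leaf of another one
creates one edge between white vertices. We define $\circ_i$ by contracting
it. The two sides of each associativity axiom contract the same two edges of
the same tree, so they agree. The unit of $\cO$, placed on the white corolla
with one leaf, is a unit for $\cO[X]$.

White corollas give an operad morphism $\cO\to\cO[X]$. A morphism
$X\to\cO[X]$ is obtained by attaching a unary white vertex to each edge of a
black corolla, and inserting there the unit of $\cO$.

Given $\alpha$ and $\beta$, define $\cO[X]\to\cQ$ on the summand of $T$ by
applying $\alpha$ at white vertices, applying $\beta$ at black vertices, and
composing along $T$ in $\cQ$. This is an operad morphism because $\alpha$ is,
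and it restricts to $\alpha$ and $\beta$. For the pair
$\cO\to\cO[X]\leftarrow X$ this recipe gives the identity, since the inserted
units disappear on contraction. Hence every operad morphism out of $\cO[X]$ is
obtained by the recipe from its restrictions.
\end{proof}

For $\cO$ initial we get the free operad $\cF(X)$. In general, $\cO[X]$ is the
coproduct of $\cO$ and $\cF(X)$.

\begin{lem}\label{push}
Let $\cO$ be an operad, and let $f\colon U\to V$ and $g\colon U\to\cO$ be
morphisms of sequences. The push-out $\cP=\cO\cup_{\cF(U)}\cF(V)$ exists. Each
map $\cO(n)\to\cP(n)$ is the composition of a sequence
$\cO(n)=P_0\to P_1\to\cdots$ in which $P_{t-1}\to P_t$ is a push-out of
\begin{equation}\label{cell}
\coprod_T\;\bigotimes_{w\text{ white}}\cO(|w|)\otimes
\bigodot_{v\text{ black}}f(|v|).
\end{equation}
Here $T$ ranges over the alternating trees with $n$ leaves and $t$ black
vertices.
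\end{lem}

\begin{proof}
Consider the two morphisms $\cO[U\amalg V]\rightrightarrows\cO[V]$ which are
the canonical maps on $\cO$ and $V$, and are given on $U$ by $f$ and by $g$.
By Lemma \ref{semifree}, their coequalizer has the universal property of
$\cP$. They have a common section, so this coequalizer exists and is computed
aritywise.

We spell it out. If $S$ is a set of black vertices of $T$, let $\tr TS$ be the
tensor product with labels $\cO$ at white vertices, $U$ at the vertices in
$S$, and $V$ at the other black vertices. The $\tr TS$ are the summands of
$\cO[U\amalg V]$, and the $\tr T\varnothing$ are those of $\cO[V]$. For
$R\subset S$ there are maps
$$f_R\colon\tr TS\to\tr T{S\setminus R},\qquad
g_R\colon\tr TS\to\tr{T/R}{S\setminus R}.$$
The first one applies $f$ at the vertices in $R$. The second one applies $g$
at these vertices, paints them white, and contracts all edges adjacent to
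them; $T/R$ is the resulting alternating tree. For disjoint $R$ and $R'$ we
have $g_{R'}f_R=f_Rg_{R'}$, since these maps act on different tensor factors,
and $g_Rg_{R'}=g_{R\cup R'}$, since contractions commute. The parallel
morphisms above restrict to $f_S$ and $g_S$ on $\tr TS$. Thus $\cP(n)$ is the
universal object receiving maps $p_T$ from the $\tr T\varnothing$, for $T$
with $n$ leaves, such that
\begin{equation}\label{rel}
p_Tf_S=p_{T/S}\,g_S\qquad\text{for all $T$ and all $S\neq\varnothing$.}
\end{equation}

Define $P_t$ by the same universal property, using only trees with at most $t$
black vertices. Then $P_0=\cO(n)$ and $\operatorname{colim}_tP_t=\cP(n)$. Let
$T$ have exactly $t\geq1$ black vertices. For $S\neq\varnothing$, the tree
$T/S$ has fewer, so we have a map
$$\psi_S=p_{T/S}\,g_S\colon\tr TS\longrightarrow P_{t-1}.$$
These maps form a cocone on the punctured cube
$\{\tr TS\}_{S\neq\varnothing}$, whose arrows are the $f_R$. Indeed, if
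$S=S'\amalg R$ with $S'$ and $R$ non-empty, the relation \eqref{rel} for
$T/S'$ holds in $P_{t-1}$ and gives
$$\psi_{S'}f_R=p_{T/S'}\,g_{S'}f_R=p_{T/S'}\,f_R\,g_{S'}
=p_{T/S}\,g_R\,g_{S'}=\psi_S.$$
The colimit of the punctured cube is the source of the summand of $T$ in
\eqref{cell}. We therefore obtain a map $\psi$ from the source of \eqref{cell}
to $P_{t-1}$. By \eqref{rel}, a map out of $P_t$ is a map out of $P_{t-1}$
together with a map out of the target of \eqref{cell} which agrees with it
along $\psi$. This is the universal property of the push-out.
\end{proof}

\section{Change of base category for operads}\label{base}

Here we prove Proposition \ref{chi} and Theorem \ref{main} by applying Lemma
\ref{push} to $\C C=\C E$.

The functor $\Op{\C V}(\cO,G(-))$ is corepresented by $\cF(FX)$ when
$\cO=\cF(X)$. Every operad is a reflexive coequalizer of free operads, so this
functor is always corepresentable, and $F^\oper$ exists. The pair
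$F^\oper\dashv G$ is a Quillen pair because $G$ preserves aritywise (trivial)
fibrations.

An operad structure on a sequence $(\cO,\cP,b)$ in $\C E$ consists of operad
structures on $\cO$ and $\cP$ whose compositions and units are morphisms of
$\C E$. This condition says exactly that $b\colon\cO\to G(\cP)$ is an operad
morphism. Hence $\Op{\C E}=\Op{\C V}\downarrow G$, and the projection to
$\Op{\C V}$ has the left adjoint
$$L^\oper(\cO)=\bigl(\cO,\;F^\oper(\cO),\;\cO\to GF^\oper(\cO)\bigr).$$
The map $a_Z$ of the component $Z=L^\oper(\cO)(n)$ is $\chi_\cO(n)$. Moreover,
$L^\oper\cF\cong\cF L$, since the corresponding right adjoints are equal.

An operad in $\C E$ is \emph{good} if all its components are good. A
\emph{cellular extension} is a transfinite composition in $\Op{\C E}$ of
push-outs of maps $\cF(Lf)$, with $f$ a cofibration of sequences in $\C V$.

\begin{prop}\label{key}
If $\cZ\to\cZ'$ is a cellular extension and $\cZ$ is good, then $\cZ'$ is
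good.
\end{prop}

\begin{proof}
Suppose first that $\cZ'=\cZ\cup_{\cF(LU)}\cF(LV)$ for a cofibration
$U\into V$. Form the push-out of sequences $N=\cZ\cup_{LU}LV$. By Lemma
\ref{good} (3), the map $\cZ\to N$ is aritywise a cofibration between good
objects. Since $\cF$ preserves push-outs,
$$\cZ'=\cZ\cup_{\cF(\cZ)}\cF(N).$$
Apply Lemma \ref{push} to this push-out. The maps \eqref{cell} are
cofibrations between good objects by Corollary \ref{goodmaps}. Hence each
$P_{t-1}\to P_t$ is a cofibration, and Lemma \ref{good} (2) shows that all
$P_t$ are good, and then that their colimit is good. So $\cZ\to\cZ'$ is
aritywise a cofibration with good target.

The general case follows by transfinite induction. At a limit ordinal the
colimit is computed aritywise, and Lemma \ref{good} (2) applies again.
\end{proof}

\begin{proof}[Proof of Proposition \ref{chi}]
We have to show that $L^\oper(\cO)$ is good. Since good objects are closed
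under retracts, we may assume that $\cO$ is a cell complex. The functor
$L^\oper$ preserves colimits and takes $\cF(f)$ to $\cF(Lf)$. Therefore
$L^\oper(\cO)$ is a cellular extension of the initial operad in $\C E$. The
latter is good by Lemma \ref{good} (4), so Proposition \ref{key} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take a cofibrant operad $\cO$ in $\C V$, a fibrant operad $\cP$ in $\C W$, and
adjoint morphisms $\varphi\colon F^\oper(\cO)\to\cP$ and
$\varphi'\colon\cO\to G(\cP)$. The adjoint of $\varphi'(n)$ along $F\dashv G$
is $\varphi(n)\chi_\cO(n)$. The object $\cP(n)$ is fibrant, and by Proposition
\ref{chi}, $\cO(n)$ is cofibrant and $\chi_\cO(n)$ is a weak equivalence. As
$F\dashv G$ is a Quillen equivalence, $\varphi'(n)$ is a weak equivalence if
and only if $\varphi(n)$ is. This holds for all $n\geq0$, so
$F^\oper\dashv G$ is a Quillen equivalence.
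\end{proof}

\section{Algebras and left properness}\label{more}

We now deduce the two remaining theorems from Proposition \ref{key}. Algebras
carry the model structure transferred from the base category, see
\cite[Theorem 1.2]{Ha} and \cite{M1,M3}. We pass from algebras to operads by
means of the enveloping operad, as in \cite{BM}.

\begin{proof}[Proof of Theorem \ref{alg}]
The data form a good operad $\cZ$ in $\C E$. Just as for operads, $G$ is a
right Quillen functor on algebras, with left adjoint $F'$ say, and
$\Alg{\C E}{\cZ}=\Alg{\C V}{\cO}\downarrow G$. The projection to
$\Alg{\C V}{\cO}$ has the left adjoint $L'(A)=(A,F'A,A\to GF'A)$. By the
argument in the proof of Theorem \ref{main}, it suffices to show that $L'(A)$
is a good object when $A$ is a cell complex.

Consider the functor $\cZ\downarrow\Op{\C E}\to\Alg{\C E}{\cZ}$,
$\cQ\mapsto\cQ(0)$. It has a left adjoint $E$, which takes the free algebra on
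$X$ to $\cZ[X]$, with $X$ placed in arity $0$, and is extended to all algebras
by reflexive coequalizers. By \eqref{coprod},
$\cZ[X](0)=\coprod_n\cZ(n)\otimes X^{\otimes n}$. So the unit $B\to E(B)(0)$
is an isomorphism for free algebras $B$, and hence for all $B$, as both sides
preserve reflexive coequalizers.

The left adjoint $EL'$ takes the free $\cO$-algebra on $X$ to $\cZ[LX]$. It
therefore takes a cell complex $A$ to a cellular extension of $\cZ$. By
Proposition \ref{key}, $L'(A)\cong EL'(A)(0)$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lp}]
Take $F=G$ to be the identity of $\C V$. Then $\Op{\C E}$ is the category of
arrows of $\Op{\C V}$, and a weak equivalence $\varphi\colon\cO\to\cP$ between
aritywise cofibrant operads is a good operad in $\C E$. If $\cO\into\cQ$ is a
relative cell complex, attaching its cells to both ends of $\varphi$ exhibits
$\cQ\to\cP\cup_\cO\cQ$ as a cellular extension of $\varphi$. This arrow is
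good by Proposition \ref{key}, which does not use Lemma \ref{good} (4). In
particular it is a weak equivalence. Any other cofibration is a retract under
$\cO$ of a relative cell complex.
\end{proof}

\appendix

\section{Non-cofibrant tensor units}\label{units}

Following \cite[Appendix A]{M2}, call $X$ \emph{pseudo-cofibrant} if
$X\otimes-$ preserves cofibrations. The \emph{strong unit axiom} asks that
$\tilde\unit\otimes X\to X$ be a weak equivalence for all such $X$, where
$\tilde\unit\to\unit$ is a cofibrant resolution. In \cite[Appendix C]{M2},
Theorem \ref{main} is extended to categories satisfying this axiom, provided
$F$ satisfies two further conditions, the pseudo-cofibrant and the
$\unit$-cofibrant axioms. Our argument does not need these two.

\begin{thm}
Theorem \ref{main} remains true if $\C V$ and $\C W$ satisfy the strong unit
axiom instead of having cofibrant tensor units.
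\end{thm}

\begin{proof}
Pseudo-cofibrant objects include $\unit$ and the cofibrant objects, and are
closed under retracts, coproducts and tensor products. If
$g\colon X\into X'$ is a cofibration and $X$ is pseudo-cofibrant then so is
$X'$, because $X'\otimes f$ is a push-out of $X\otimes f$ followed by
$g\odot f$. Hence they are closed under colimits of gluing diagrams. The
functor $\tilde\unit\otimes-$ preserves colimits and cofibrations, makes
pseudo-cofibrant objects cofibrant, and preserves and reflects weak
equivalences between them. It follows that these weak equivalences are closed
under tensor products, and that Lemma \ref{glue} holds with `pseudo-cofibrant'
in place of `cofibrant'. This reduction is taken from \cite[Appendix A]{M2}.

Now call $Z=(X,Y,b)$ good if $X$ and $Y$ are pseudo-cofibrant and
$F\tilde X\to FX\to Y$ is a weak equivalence for some, and hence any, weak
equivalence $\tilde X\to X$ with cofibrant source. We check Lemma \ref{good}
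for this notion. The tensor unit is good by Definition \ref{weak} (2). Tensor
products are treated as before, using the resolution
$\tilde X\otimes\tilde X'\to X\otimes X'$. For retracts and gluing diagrams,
use the natural resolution $\tilde\unit\otimes X\to X$.

For (3), write $X'$ and $Y'=Y\cup_{FX}FX'$ for the components of
$Z\cup_{LU}LV$. They are pseudo-cofibrant. Factor $\tilde X\to X\to X'$ as a
cofibration $\tilde X\into\tilde X'$ followed by a weak equivalence. By the
extended Lemma \ref{glue}, the maps
$$\tilde X'\longrightarrow X\cup_{\tilde X}\tilde X',\qquad
F\tilde X'\longrightarrow Y\cup_{F\tilde X}F\tilde X'$$
are weak equivalences. Thus $X\cup_{\tilde X}\tilde X'\to X'$ is a weak
equivalence between cofibrant objects of $X\downarrow\C V$. The left Quillen
functor $Y\cup_{FX}F(-)\colon X\downarrow\C V\to Y\downarrow\C W$ takes it to
a weak equivalence $Y\cup_{F\tilde X}F\tilde X'\to Y'$. So
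$F\tilde X'\to Y'$ is a weak equivalence, as required.

Corollary \ref{goodmaps} and Proposition \ref{key} only rely on Lemma
\ref{good}. Hence $L^\oper(\cO)$ is good for every cofibrant operad $\cO$. The
proof of Theorem \ref{main} now applies after precomposing $\varphi'(n)$ with
a cofibrant resolution of $\cO(n)$.
\end{proof}

\begin{thebibliography}{Mur17}

\bibitem[Bac20]{Ba} H.~Bacard, \emph{Some functorial factorizations for
Quillen functors}, arXiv:2006.07371.

\bibitem[BB17]{BB} M.~Batanin and C.~Berger, \emph{Homotopy theory for
algebras over polynomial monads}, Theory Appl. Categ. \textbf{32} (2017),
148--253.

\bibitem[BM09]{BM} C.~Berger and I.~Moerdijk, \emph{On the derived category of
an algebra over an operad}, Georgian Math. J. \textbf{16} (2009), 13--28.

\bibitem[Car24]{Ca} V.~Carmona, \emph{Enveloping operads and applications},
arXiv:2407.18190.

\bibitem[EM06]{EM} A.~D. Elmendorf and M.~A. Mandell, \emph{Rings, modules,
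and algebras in infinite loop space theory}, Adv. Math. \textbf{205} (2006),
163--228.

\bibitem[Har10]{Ha} J.~E. Harper, \emph{Homotopy theory of modules over
operads and non-$\Sigma$ operads in monoidal model categories}, J. Pure Appl.
Algebra \textbf{214} (2010), 1407--1434.

\bibitem[Hov99]{Ho} M.~Hovey, \emph{Model categories}, Math. Surveys Monogr.,
vol.~63, Amer. Math. Soc., 1999.

\bibitem[Mur11]{M1} F.~Muro, \emph{Homotopy theory of non-symmetric operads},
Algebr. Geom. Topol. \textbf{11} (2011), 1541--1599.

\bibitem[Mur14]{M2} F.~Muro, \emph{Homotopy theory of non-symmetric operads
II: change of base category and left properness}, Algebr. Geom. Topol.
\textbf{14} (2014), 229--281, arXiv:1304.6641.

\bibitem[Mur15]{M3} F.~Muro, \emph{Corrections to ``Homotopy theory of
nonsymmetric operads, I, II''}, arXiv:1507.06644.

\bibitem[PS18]{PS} D.~Pavlov and J.~Scholbach, \emph{Admissibility and
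rectification of colored symmetric operads}, J. Topol. \textbf{11} (2018),
559--601.

\bibitem[SS03]{SS} S.~Schwede and B.~Shipley, \emph{Equivalences of monoidal
model categories}, Algebr. Geom. Topol. \textbf{3} (2003), 287--334.

\bibitem[WY19]{WY} D.~White and D.~Yau, \emph{Homotopical adjoint lifting
theorem}, Appl. Categ. Structures \textbf{27} (2019), 385--426.

\end{thebibliography}

\end{document}
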